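\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\He}{\mathrm{He}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\F}{\mathcal F}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Optimal detection of sparse mixing in random latent feature models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The right decomposition of a data set depends on whether each sample mixes a few latent features or all of them. Fleig and Nemenman proposed to decide this from the distribution of sample-sample correlations, and supported the proposal with simulations and a fit to natural images. We determine how many samples the decision requires and which observable makes it best. Consider $N$ variables and $m\gtrsim N$ unknown Gaussian features, of which effectively $k$ are active per sample. For $\sqrt N\ll k\ll N$, with polynomial margins, we prove that the correlation matrix distinguishes sparse from Gaussian mixing at $T\asymp mk^2/N^2$ samples, and not before. This is far fewer than one sample per feature. For $m\gg N$ we find the exact optimal error probabilities. They are attained by the fourth cumulant of the histogram of correlations, with no fitted parameters. At this sample size the law of the whole correlation matrix is universal in total variation: it depends on the sparsity mechanism only through $k$. For Dirichlet mixing with $k\ll\sqrt N$, the threshold changes to $\min(m/N,\sqrt m/k)$, up to a logarithm.
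\end{abstract}

\maketitle

\section{Introduction}

Images, neural recordings and other high-dimensional measurements are often described as linear mixtures of latent features. In a low-rank description every feature contributes to every sample. In sparse coding there may be more features than measured variables, but each sample uses only a few~\cite{OF}. The two descriptions call for different methods of analysis, so it is useful to choose between them before learning any features.

Fleig and Nemenman~\cite{FN} argued that correlations between samples allow this choice. They introduced the SUV model, in which random features are mixed with modulated Dirichlet weights. For patches of natural images, this model matched the tails of the correlation histogram, while the dense Gaussian-Gaussian (GG) model~\cite{FN0} did not. They also conjectured that different sparsity mechanisms form a universality class. Their evidence was numerical. It leaves open how much data the comparison needs, whether the histogram loses information present in the full matrix, and what exactly is universal.

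Later work on this family of models has treated the spectrum for Gaussian mixing of power-law features~\cite{Fleig}. In statistics, the histogram of inner products has been used to test uniformity on a sphere, with optimal rates against several parametric alternatives~\cite{JP}. Averaged powers of inner products have been used to detect cumulant tensors~\cite{THZ}, and our statistic is of this type. Sample complexity and goodness of fit have been studied for independent component analysis~\cite{AY,LWL}, and sparsity in an unknown basis has been studied as a property testing problem~\cite{BBG}. Comparisons in total variation are known between Wishart and Wigner matrices~\cite{BG}, and between products of Gaussian matrices and pure noise~\cite{LW}. To our knowledge, none of these results gives a lower bound for distinguishing a sparse model from a dense one when both have unknown random features. The difficulty is that, at the relevant sample size, the dense model is itself far from pure noise.

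Here we answer the three questions for sparse mixing of an overcomplete set of Gaussian features. We find the detection threshold, identify an observable that no function of the correlation matrix can improve on, and prove universality with respect to the sparsity mechanism. The main text states the results and explains their origin. The appendices contain the proofs.

\section{The model}

The data matrix has $T$ samples (rows) and $N$ variables (columns), and is given by
\begin{equation}
\mathbf X=\mathbf Y\mathbf V .
\end{equation}
The $m\times N$ feature matrix $\mathbf V$ has i.i.d.\ Gaussian entries and is not observed. The $T\times m$ mixing matrix $\mathbf Y$ is independent of $\mathbf V$. Its entries are i.i.d.\ copies of a symmetric variable $y$ with $\E y^2=1/m$, whose law may depend on $m$.

As in Ref.~\cite{FN}, we center and standardize each sample and observe the $T\times T$ correlation matrix $\mathbf C$. Centering projects the features on a subspace of dimension
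\[
n=N-1 .
\]
We may therefore take $\mathbf V$ to be an $m\times n$ standard Gaussian matrix, and $C_{st}$ to be the cosine of the angle between the rows $x_s$ and $x_t$ of $\mathbf X$. We write $P$ for the law of $\mathbf C$. We write $Q$ for its law in the GG model, where $y$ is Gaussian and $T,N,m$ are the same.

We measure sparsity by the inverse participation ratio
\begin{equation}
\omega=m\,\E y^4,\qquad k=1/\omega ,
\end{equation}
so that $k$ is the effective number of active features. We assume that there are constants $c_p$, independent of $m$, with
\begin{equation}\label{mom}
m\,\E y^{2p}\le c_p\,\omega^{p-1},\qquad p=2,3,\dots
\end{equation}

This class contains the model fitted to natural images in Ref.~\cite{FN}. There the mixing matrix is $\mathbf S\circ\mathbf U$, where $\mathbf S$ consists of fair signs and the rows of $\mathbf U$ are symmetric Dirichlet vectors with parameter $\beta$. A Dirichlet vector is a vector of i.i.d.\ $\mathrm{Gamma}(\beta)$ variables divided by their sum, and rescaling a row does not change $\mathbf C$. So this SUV model corresponds to $y$ proportional to a $\mathrm{Gamma}(\beta)$ variable with a random sign. Equation~\eqref{mom} holds for $\beta\le1$, and
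\begin{equation}
\omega=\frac{(\beta+2)(\beta+3)}{m\beta(\beta+1)}\sim\frac6{m\beta}\qquad(\beta\to0).
\end{equation}
It also holds when each feature is switched on with probability $\theta/m$, with a Gaussian amplitude ($k=\theta/3$) or a random sign ($k=\theta$).

All limits are taken as $m\to\infty$. Except in Sec.~\ref{very}, we assume that for some fixed $\varepsilon>0$
\begin{equation}\label{win}
N\le m/\varepsilon,\qquad m^{\varepsilon/2}\sqrt N\le k\le m^{-\varepsilon}N .
\end{equation}
This is the regime of sparse coding. The number of features is at least comparable to the number of variables, while each sample uses far fewer.

\section{Detection thresholds and the optimal observable}

\subsection{Sparse mixing}

Put $\xi_{st}=\sqrt n\,C_{st}$, and let a bar denote the average over all pairs $s<t$. Our observable is the fourth cumulant of the correlation histogram, minus its value for pure noise:
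\begin{equation}\label{K}
K=\frac T{\sqrt{48}}\left(\av{\xi^4}-3\big(\av{\xi^2}\big)^2+\frac6{n+2}\right).
\end{equation}
Computing $K$ requires no knowledge of $m$, $k$ or the law of $y$. The model parameters enter its distribution through the combination
\begin{equation}\label{tau}
\tau=\frac{T\,n^2}{\sqrt{48}\;m\,k^2}.
\end{equation}
For the SUV model, $\tau\sim3\sqrt3\,TN^2/(m^3\beta^2)$.

A test is a function $\varphi(\mathbf C)\in[0,1]$, the probability of declaring the mixing sparse. Its level is $\E_Q\varphi$ and its power is $\E_P\varphi$. We write $\Phi$ for the standard normal distribution function and $\TV$ for total variation distance.

\begin{theorem}\label{main}
Assume Eqs.~\eqref{mom} and \eqref{win}.
\begin{enumerate}
\item[(a)] If $\tau\to\tau_0\in(0,\infty)$, every sequence of tests with level tending to $\alpha$ satisfies
\begin{equation}\label{roc}
\limsup\E_P\varphi\le\Phi\big(\Phi^{-1}(\alpha)+\tau_0\big).
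\end{equation}
\item[(b)] If in addition $N/m\to0$, then $K$ converges in law to $\mathcal N(0,1)$ under $Q$ and to $\mathcal N(\tau_0,1)$ under $P$. Thresholding $K$ therefore attains Eq.~\eqref{roc} at every level, and
\[
\TV(P,Q)\to2\Phi(\tau_0/2)-1 .
\]
\item[(c)] Whether or not $N/m\to0$, we have $\TV(P,Q)\to0$ if $\tau\to0$, and $\TV(P,Q)\to1$ if $\tau\to\infty$.
\end{enumerate}
\end{theorem}

Part (a) applies to all tests, including those that know the model parameters, use eigenvalues or eigenvectors of $\mathbf C$, or take unlimited computing time. Part (b) says that none of them improves asymptotically on one cumulant of the histogram.

The threshold $T\asymp mk^2/N^2$ is much smaller than $m$. For example, with $N=m^{0.9}$ and $k=m^{0.6}$, sparsity becomes detectable at $T\asymp m^{0.4}$.

\subsection{Universality}

The statistic $K$ also determines the likelihood ratio. Let $L$ be the density with respect to $Q$ of the absolutely continuous part of $P$.

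\begin{corollary}\label{univ}
Under the assumptions of Theorem~\ref{main}(b),
\begin{equation}\label{lan}
\log L=\tau_0K-\tau_0^2/2+o_Q(1).
\end{equation}
If $P'$ comes from another mixing law that satisfies the same assumptions, with the same $T,N,m$ and with $k'/k\to1$, then $\TV(P,P')\to0$.
\end{corollary}

For instance, the SUV model with $m\beta=6k$, the Bernoulli-Gaussian model with $3k$ active features, and the random sign model with $k$ active features give asymptotically the same law for the entire matrix $\mathbf C$. At the detection scale, this proves the insensitivity to the sparsity mechanism conjectured in Ref.~\cite{FN}, and it identifies $k$ as the invariant.

\subsection{Very sparse mixing}\label{very}

The lower restriction on $k$ in Eq.~\eqref{win} marks a real change of behavior. Below it, one shared feature produces a correlation that stands out of the sampling noise.

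\begin{proposition}\label{vs}
Consider the SUV model with $\theta=m\beta\ge1$, $\theta^2\le m^{-\varepsilon}N$ and $N\le m/\varepsilon$. Put
\[
T_0=\min\big(m/N,\ \sqrt m/\theta\big).
\]
Then $\TV(P,Q)\to0$ if $T\log m/T_0\to0$, and $\TV(P,Q)\to1$ if $T/(T_0\log m)\to\infty$.
\end{proposition}

The two terms in $T_0$ correspond to two signatures. At $T\approx\sqrt m/\theta$, two samples share a strongly active feature, and an outlier appears in the histogram. Such overlaps are the basis of the dictionary learning algorithm of Ref.~\cite{AGM}. At $T\approx m/N$, the GG histogram becomes measurably wider than that of noise. The sparse histogram does not, as long as no features are shared. Table~\ref{tab} collects the regimes.

\begin{table}[h]
\caption{\textbf{The signature of sparse mixing depends on the number of active features.} The first two thresholds are for the SUV model and hold up to a factor $\log m$.}\label{tab}
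\begin{ruledtabular}
\begin{tabular}{lll}
Regime & Samples needed & Signature in the histogram\\ \hline
$k\ll\sqrt N$, $k\ll N/\sqrt m$ & $m/N$ & missing variance\\
$N/\sqrt m\ll k\ll\sqrt N$ & $\sqrt m/k$ & largest correlation\\
$\sqrt N\ll k\ll N$ & $mk^2/N^2$ & fourth cumulant
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Origin of the threshold}

This section is an outline only. The overlap of two normalized rows of $\mathbf Y$ has variance $1/m$ in both models. Sparsity raises its fourth moment by about $\omega^2/m$, and so raises $\av{\xi^4}$ by about $n^2\omega^2/m$. The histogram has about $T^2/2$ entries, and its fourth cumulant fluctuates by $\sqrt{48}/T$. The ratio of these two numbers is $\tau$. Appendix~\ref{appK} makes this precise.

The harder task is to exclude all other observables. We deform the sparse model into the dense one by repeatedly rotating small random blocks of coefficients, independently in each row. This is a block version of Kac's walk~\cite{Kac}. It preserves the norm of every row, which matters because the row norms fluctuate differently in the two models and $\mathbf C$ does not record them.

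To compute how fast the law of the data moves, we hide one block of features and reveal the coefficients of all the others. Since $T\ll m$, the other features act as almost isotropic Gaussian noise. Rotating the block in one row has no effect unless some other row is also anisotropic. The leading effect thus comes from pairs of rows. At time $u$ it is $2\tau e^{-2u}$ times an approximately standard normal variable. As a result, the acceptance probability $p(u)$ of any test obeys, up to small errors,
\begin{equation}
\left|\frac{d}{du}\Phi^{-1}\big(p(u)\big)\right|\le2\tau e^{-2u}.
\end{equation}
Integration gives Eq.~\eqref{roc} with the exact constant. The device of tracking $\Phi^{-1}(p)$ along a path comes from Gaussian isoperimetry~\cite{BL}, and is also used for group privacy in Ref.~\cite{DRS}. Appendices~\ref{appflow} and \ref{appblock} give the proof.

\section{Discussion}

Our results turn the proposal of Ref.~\cite{FN} into an optimality statement. For overcomplete Gaussian features and $\sqrt N\ll k\ll N$, the fourth cumulant of the histogram retains all the evidence for sparse mixing that the correlation matrix holds at the detection scale. The features need not be learned, and the number of samples can be a vanishing fraction of the number of features.

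The results also limit what a good fit can show. At this scale, agreement with the SUV model is evidence for sparsity, but it cannot favor Dirichlet weights over another mechanism with the same $k$. Agreement of the eigenvalues supplies no further evidence for sparse over Gaussian mixing once $K$ is known.

Several questions remain open. We assume Gaussian features, so we do not address the conjectured insensitivity to feature structure. For $N\asymp m$ we obtain the order of the threshold but not the optimal constant. We do not treat $k\gtrsim N$ or the crossover $k\approx\sqrt N$. Finally, our statements are asymptotic. The image fit of Ref.~\cite{FN}, with $N=144$, $m=93$ and $k\approx4.8$, is too small for them to be quantitative, and we make no claim about those data.

\appendix

\section{Notation and auxiliary facts}\label{appA}

We say that an event holds with overwhelming probability (w.o.p.) if it fails with probability $O(m^{-D})$ for every $D$. We write $a\lesssim b$ if $a\le m^{\epsilon}b$ for every fixed $\epsilon>0$ and all large $m$. The letter $c$ denotes a positive constant that may change between occurrences. We use standard facts on Gaussian chaos, namely Wick products, Mehler's formula and hypercontractivity~\cite{Janson}, as well as the matrix Chernoff inequality~\cite{Tropp}.

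In Appendices~\ref{appA}--\ref{appblock} we assume $\tau\to\tau_0\in(0,\infty)$. Equations~\eqref{win} and \eqref{tau} then give
\begin{equation}\label{scales}
\frac{Tn^2\omega^2}m\asymp1,\qquad \frac1{n\omega}+n\omega^2=O(m^{-\varepsilon}),\qquad
\frac Tm+\omega=O(m^{-2\varepsilon}),\qquad T\ge cm^{\varepsilon},\qquad \kappa:=m\omega\ge cm^{\varepsilon}.
\end{equation}

By Eq.~\eqref{mom} and Markov's inequality, $y^2\le m^{\epsilon_m}\omega$ w.o.p.\ for some $\epsilon_m\to0$. Conditioning each entry on this event changes $P$, and each fixed moment, by $O(m^{-D})$ for every $D$. After restoring the variance, we may assume $y^2\lesssim\omega$ surely. Bernstein's inequality then shows that every row of $\mathbf Y$ has squared norm $1+O(m^{-c})$ w.o.p. In the negligible event that a row vanishes, we assign it a uniformly random direction.

\emph{Gram matrices.} Let a $T\times m$ matrix have independent rows whose laws are invariant under signed permutations. Suppose that, w.o.p., the squared row norms are $1+O(m^{-c})$ and the squared entries are $\lesssim\omega$. Suppose also that the entries have variance $1/m$. Then its Gram matrix $G$ satisfies
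\begin{equation}\label{gram}
\|G-I\|\le m^{-c}\quad\text{w.o.p.}
\end{equation}
Indeed, the squared column norms are $\lesssim T/m+\omega$ w.o.p.\ by Bernstein's inequality. Given the absolute values of all entries, the columns are independent. Their second moment matrices sum to the diagonal matrix of squared row norms, and the matrix Chernoff inequality applies.

\emph{A quartic identity.} For $w\in\mathbb R^B$, put $q(w)=\sum_iw_i^4-3|w|^4/(B+2)$. This polynomial has zero mean on spheres. If the law of $w$ is invariant under signed permutations, and $\tilde w$ is a Haar rotation of $w$, then
\begin{equation}\label{quartic}
\E(v\cdot w)^4-\E(v\cdot\tilde w)^4=\frac{B+2}{B(B-1)}\,q(v)\,\E q(w).
\end{equation}
The left side is a quartic form in $v$ that is invariant under signed permutations and has zero spherical mean. It is therefore a multiple of $q(v)$, and taking $v=e_1$ fixes the constant.

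\emph{The limiting statistic.} Let $Z$ be a $T\times n$ standard Gaussian matrix with rows $z_t$. Define
\begin{equation}
H(z,z')=n^{-2}:\!(z\cdot z')^4\!:\,,\qquad K_0=\frac1{\sqrt{12}\,T}\sum_{s<t}H(z_s,z_t),
\end{equation}
where colons denote Wick ordering. With $a=z\cdot z'$ and $\sigma=|z|^2+|z'|^2$, Mehler's formula gives
\[
n^2H=a^4-6a^2(\sigma-n-4)+3(\sigma-n)^2+6n-12\sigma .
\]
Hence $H=\He_4(a/\sqrt n)+o(1)$ in probability, where $\He_4(x)=x^4-6x^2+3$.

As an integral kernel, $H$ is $24/n^2$ times the projection on the fourth chaos, which has dimension $\binom{n+3}4$. So $\E[H\mid z]=0$ and $\E H^2\to24$, and the iterated kernel $H^{(2)}(z,z')=\E_{z''}H(z,z'')H(z',z'')$ has second moment $O(n^{-4})$. Hypercontractivity gives $\E H^4=O(1)$.

Hall's theorem~\cite{Hall} states that a degenerate pair sum is asymptotically normal if $[\E(H^{(2)})^2+T^{-1}\E H^4]/(\E H^2)^2\to0$. Therefore
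\begin{equation}\label{clt}
K_0\Rightarrow\mathcal N(0,1),\qquad\E K_0^2\to1 .
\end{equation}

\section{Distribution of the fourth cumulant of correlations}\label{appK}

Here we treat $P$ and $Q$ together. Let $A$ be the matrix of normalized rows $a_t$ of $\mathbf Y$, and put $G=AA^{\mathsf T}$. We may take $\mathbf X=A\mathbf V$. Given $A$, its columns are i.i.d.\ $\mathcal N(0,G)$.

Set $M_j=\av{\He_j(\xi)}$ for $j=2,4$, where $\He_2(x)=x^2-1$. Then
\begin{equation}\label{KM}
\av{\xi^4}-3\big(\av{\xi^2}\big)^2=M_4-3M_2^2 .
\end{equation}
By symmetry, $\E[G_{12}^2\mid a_1]=1/m$. Rosenthal's inequality for the unnormalized rows gives, for each fixed $p\ge1$,
\begin{equation}\label{Gmom}
\E(\sqrt n\,G_{12})^{2p}=O\big((n/m)^p+(n/m)(n\omega^2)^{p-1}\big)=O(n/m).
\end{equation}
Given $G$, the variable $x_1\cdot x_2-nG_{12}$ is a sum of $n$ independent centered terms with bounded moments. Hence all moments of $\xi_{12}$ are bounded.

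\subsection{Conditional means}

Given $G_{12}=\rho$, the classical moment formula for a sample correlation~\cite{Muirhead} reads
\[
\E(1-C_{12}^2)^h=\frac{((n-1)/2)_h}{(n/2)_h}\,(1-\rho^2)^h\,{}_2F_1(h,h;n/2+h;\rho^2).
\]
The hypergeometric series has positive coefficients, and by Gauss's formula their sum is $1+O(1/n)$. So $\E C_{12}^2-\rho^2$ and $\E C_{12}^4-\rho^4$ are power series in $\rho^2$ whose coefficients have absolute sum $O(1/n)$. Their first terms are given by
\[
\E C_{12}^2=\frac1n+\frac{n-1}{n+2}\rho^2+\cdots,\qquad
\E C_{12}^4=\frac3{n(n+2)}+\frac{6(n-1)}{(n+2)(n+4)}\rho^2+\cdots .
\]
It follows that, uniformly in $\rho$,
\begin{equation}\label{psi}
\E\He_2(\xi_{12})=n\rho^2+O(\rho^2),\qquad
\E\He_4(\xi_{12})=-\frac6{n+2}+n^2\rho^4+O(\rho^2+n\rho^4).
\end{equation}

Equation~\eqref{quartic}, in dimension $m$, gives
\[
\E[G_{12}^4\mid a_1]=\frac3{m(m+2)}+\frac{m+2}{m(m-1)}\,q(a_1)\,\E q(a_2).
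\]
Under $Q$ we have $\E q(a_2)=0$. Under $P$ we have $\E q(a_2)\sim\omega$ and $\E q(a_1)^2=O(\omega^2)$. By Eq.~\eqref{scales}, the error terms in Eq.~\eqref{psi} have expectation $o(1/T)$ at $\rho=G_{12}$.

For a symmetric kernel $f(a_s,a_t)$, the variance of $\av f$ is at most
\[
\frac4T\,\mathrm{var}\,\E[f\mid a_1]+\frac2{T(T-1)}\,\mathrm{var}f .
\]
For $f=nG_{st}^2$ the first term vanishes, and for $f=n^2G_{st}^4$ it is $O(T^{-3})$. In both cases the second term is $O(n/(mT^2))$ by Eq.~\eqref{Gmom}. Thus
\begin{equation}\label{means}
\E[M_2\mid A]=\frac nm+r_2,\qquad
\E[M_4\mid A]=-\frac6{n+2}+\frac{3n^2}{m^2}+\mathbf 1_P\frac{n^2\omega^2}m+r_4 .
\end{equation}
Here $\mathbf 1_P$ is $1$ under $P$ and $0$ under $Q$, and $Tr_j=O(\sqrt{n/m})+o(1)$ in probability.

\subsection{Conditional fluctuations}

Let $U_j=\sum_{s<t}\He_j(\xi_{st})$ and $\hat x=x/|x|$. The gradient of $U_j$ in $x_s$ is $\sum_{t\ne s}v_{st}$, where
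\[
v_{st}=\frac{\sqrt n}{|x_s|}\,\He_j'(\xi_{st})\,(\hat x_t-C_{st}\hat x_s).
\]
We claim that
\begin{equation}\label{cross}
0\le\E\,v_{12}\cdot v_{13}\le\frac4m\,\E|v_{12}|^2 .
\end{equation}

To see this, write $a_t=G_{1t}a_1+(1-G_{1t}^2)^{1/2}b_t$ for $t=2,3$, with unit vectors $b_t\perp a_1$. The vector $x_1$ is independent of $A$. Given $A$ and $x_1$, the vectors $\mathbf V^{\mathsf T}b_2$ and $\mathbf V^{\mathsf T}b_3$ are standard Gaussian with correlation $b_2\cdot b_3$.

Expand $v_{1t}$ in the chaos of $\mathbf V^{\mathsf T}b_t$, with components $F_l(x_1,G_{1t})$. Reflecting the part of $\mathbf V^{\mathsf T}b_t$ orthogonal to $x_1$ changes the sign of $v_{1t}$, so $F_0=0$. Mehler's formula and the independence of $a_2$ and $a_3$ give
\[
\E[v_{12}\cdot v_{13}\mid a_1,x_1]=\sum_{l\ge1}\Big\|\E\big[b_2^{\otimes l}\otimes F_l(x_1,G_{12})\mid a_1,x_1\big]\Big\|^2 .
\]
Apply the Cauchy-Schwarz inequality to the first tensor factor $b_2$, one coordinate of the remaining factors at a time. This bounds the sum by
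\[
\big\|\E[b_2b_2^{\mathsf T}\mid a_1]\big\|\;\E\big[|v_{12}|^2\mid a_1,x_1\big].
\]
The event $G_{12}^2\le1/2$ contributes at most $2/m$ to the operator norm, because $\E a_2a_2^{\mathsf T}=I/m$. Its complement has conditional probability at most $2/m$. This proves Eq.~\eqref{cross}.

Since $T=o(m)$, we obtain
\begin{equation}\label{grad}
\E|\nabla U_j|^2=(1+o(1))\,T^2\,\E|v_{12}|^2=O(T^2).
\end{equation}
On the event in Eq.~\eqref{gram}, the Gaussian Poincar\'e inequality now gives $M_j-\E[M_j\mid A]=O(1/T)$ in probability. Combining this with Eqs.~\eqref{KM} and \eqref{means},
\begin{equation}\label{tight}
M_2=\frac nm+O(1/T),\qquad K=\mathbf 1_P\,\tau+O(1)\qquad\text{in probability.}
\end{equation}
The limiting bound on the $O(1)$ term does not depend on $\tau_0$. Under $Q$, the derivation of the first estimate uses only $n\to\infty$, $n=O(m)$, $T\to\infty$ and $T\le m^{1-c}$.

\subsection{The Gaussian limit}

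Now let $n=o(m)$, and restrict all expectations to the event $\|G-I\|\le\eta=m^{-c}$. On this event we may write
\[
\mathbf X=\sqrt{1-\eta}\,Z+\big(G-(1-\eta)I\big)^{1/2}Z',
\]
with $Z,Z'$ standard Gaussian, independent of each other and of $A$. Given $A$, the difference $x_1\cdot x_2-(1-\eta)z_1\cdot z_2$ has mean $nG_{12}$ and variance $O(\eta n)$. By Eq.~\eqref{Gmom}, $\xi_{12}-z_1\cdot z_2/\sqrt n\to0$ in probability.

Put $F=(U_4-\E[U_4\mid A])/(\sqrt{12}\,T)$. For a standard normal $x$ we have $\E\He_4'(x)^2=96$. So Eq.~\eqref{grad} gives $\limsup\E|\nabla_{Z,Z'}F|^2\le8$.

Next, $\He_4(\xi_{st})$ is orthogonal to $H(z_{s'},z_{t'})$ unless the two pairs coincide. Otherwise one of $z_{s'},z_{t'}$ is independent of the other variables, and $H$ has conditional mean zero. For coinciding pairs the inner product tends to $24$, by the bounded moments. Hence $\E FK_0\to1$.

The variable $K_0$ lies in the eighth chaos. If $F_l$ are the chaos components of $F$ given $A$, then $\E|\nabla F|^2=\sum_{l\ge1}l\,\E F_l^2$. Consequently
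\[
\E(F-K_0)^2\le\E|\nabla F|^2-16\,\E FK_0+8\,\E K_0^2\le o(1).
\]
Also $3M_2^2=3n^2/m^2+o(1/T)$ in probability, by Eq.~\eqref{tight}. Together with Eqs.~\eqref{KM} and \eqref{means}, this gives
\[
K=K_0+\mathbf 1_P\,\tau+o(1)\quad\text{in probability.}
\]
Equation~\eqref{clt} proves the two limits in Theorem~\ref{main}(b).

\section{Interpolation between sparse and Gaussian mixing}\label{appflow}

Choose the block size
\begin{equation}\label{B}
B=\lceil\kappa^{0.3}\rceil,\qquad\delta=B/m .
\end{equation}
By Eq.~\eqref{scales}, $B^2\le\kappa$, while $1/B$, $\kappa/B^4$ and $B^3/m$ are all $O(m^{-c})$.

Starting from $\mathbf Y(0)=\mathbf Y$, let the rows evolve independently. At rate $1/\delta$, a row selects a uniformly random set of $B$ coordinates and applies an independent Haar rotation to them. Row norms are conserved, and the law of each row stays invariant under signed permutations. All estimates below are uniform in the time $u\in[0,u_1]$, where $u_1=\log^2m$.

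\subsection{Coefficients along the path}

Call a coordinate \emph{fresh} if it has not yet been selected, and \emph{mixed} otherwise. Given the selections, the fresh coordinates are i.i.d.\ copies of $y$, independent of the mixed ones. We first show that
\begin{equation}\label{mixed}
Y_{ti}(u)^2\lesssim\omega/B\quad\text{w.o.p.\ for every mixed coordinate.}
\end{equation}
Write $Y_{ti}(u)=\sum_jO_{ij}Y_{tj}$, where $O$ is orthogonal and independent of $\mathbf Y$. Consider the last rotation that involved $i$. It expresses each $O_{ij}$ as the inner product of a uniform unit vector in $\mathbb R^B$ with an independent vector of norm at most one. So $\max_jO_{ij}^2\lesssim1/B$ w.o.p. Bernstein's inequality gives $Y_{ti}(u)^2\lesssim1/m+\omega/B$, which is Eq.~\eqref{mixed}. In particular, Eq.~\eqref{gram} holds for $\mathbf Y(u)$.

Let $W$ be the block formed by the first $B$ columns of $\mathbf Y(u)$, with rows $w_t$. Let $\F$ record all entries outside the block and, for each row, the multiset of absolute values of its mixed entries inside the block. Given $\F$, the rows $w_t$ are independent. Each is a uniformly random signed permutation of the recorded values together with i.i.d.\ copies of $y$.

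By Rosenthal's inequality, the fresh part of a row $w=w_t$ satisfies
\[
\E\big[|w_{\rm fresh}|^{2p}\mid\F\big]=O(\delta\omega^{p-1}).
\]
The block is a sample without replacement from the full row. Hoeffding's comparison with sampling with replacement~\cite{Hoeffding}, Rosenthal's inequality and Eq.~\eqref{mixed} give
\begin{equation}\label{mixmom}
\E|w_{\rm mixed}|^{2p}\lesssim\delta^p+\delta(\omega/B)^{p-1}\lesssim\delta(\omega/B)^{p-1}.
\end{equation}
Let $w'$ be a conditionally independent copy of $w$ given $\F$, and put $e_p=\E|w|^{2p}|w'|^{2p}$. The two bounds yield $e_p\lesssim\delta^2\omega^{2p-2}+\delta(\omega/B)^{2p-1}$. By Eq.~\eqref{B},
\begin{equation}\label{ep}
e_1\lesssim\omega/m,\qquad e_p\lesssim\delta^2\omega^{2p-2}\quad(p\ge2).
\end{equation}
Markov's inequality and the matrix Chernoff inequality over the rows also give, w.o.p.,
\begin{equation}\label{good}
\max_t|w_t|^2\le b_1,\qquad\|W\|^2\le b_2,
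\end{equation}
for deterministic $b_1\lesssim\omega$ and $b_2\lesssim T/m+\omega$. This remains true if one row of $W$ is Haar rotated.

\subsection{Rate of change of a test}

By Eqs.~\eqref{gram} and \eqref{good}, the columns outside the block have a Gram matrix $G_{\rm out}\succeq(1-\eta)I$ w.o.p., for some $\eta=m^{-c}$. This event is determined by $\F$. On it we can write
\[
\mathbf Y(u)\mathbf V=\sqrt{1-\eta}\,(Z+WV)+Z''.
\]
Here $V$ consists of the first $B$ features, and we have absorbed a factor $(1-\eta)^{-1/2}$ into $W$. The matrix $Z$ is standard Gaussian, and $Z''$ has i.i.d.\ columns with covariance $G_{\rm out}-(1-\eta)I$. Given $\F$, the matrices $Z,Z'',W,V$ are independent.

Given $\F$, let $\mathcal L$ be the density of $Z+WV$ with respect to the law of $Z$. Let $\mathcal L^{(t)}$ be the same density after a Haar rotation of $w_t$, and set $\Lambda=\sum_t(\mathcal L-\mathcal L^{(t)})$. Appendix~\ref{appblock} proves the following estimate.

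\begin{lemma}\label{block}
With expectations over $\F$ and an independent standard Gaussian $Z$,
\[
\E|\mathcal L(Z)-1|=O(m^{-c}),\qquad
\E\big|\delta^{-1}\Lambda(Z)-2\tau e^{-2u}K_0(Z)\big|=O(m^{-c}).
\]
\end{lemma}

Fix a test $\varphi$, viewed as a function of the data matrix, and put $p(u)=\E\varphi(\mathbf Y(u)\mathbf V)$. Define $\bar\varphi(z)=\E[\varphi(\sqrt{1-\eta}\,z+Z'')\mid\F]$ on the event above, and $\bar\varphi=0$ off it.

By exchangeability of the columns, every selected set contributes equally to the generator of the walk. So, up to errors smaller than any power of $m$, we have $p=\E\bar\varphi\mathcal L$ and $p'=-\delta^{-1}\E\bar\varphi\Lambda$. Lemma~\ref{block} gives
\[
p(u)=\E\bar\varphi+O(m^{-c}),\qquad p'(u)=-2\tau e^{-2u}\,\E\bar\varphi K_0+O(m^{-c}).
\]

Let $\mathcal I(p)=\Phi'(\Phi^{-1}(p))$. A $[0,1]$-valued variable with mean $p$ has covariance at most $\mathcal I(p)$ in absolute value with any standard normal variable. The extremal case is the indicator of a tail. By Eq.~\eqref{clt}, $K_0$ can be coupled to a standard normal variable with $L^1$ error $o(1)$. Thus, uniformly in $u$,
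\[
|p'(u)|\le2\tau e^{-2u}\big[\mathcal I(p(u))+o(1)\big]+O(m^{-c}).
\]
Dividing by $\mathcal I(p(u))+\epsilon$ and integrating, we find for every fixed $\epsilon>0$
\begin{equation}\label{length}
\left|\int_{p(u_1)}^{p(0)}\frac{dx}{\mathcal I(x)+\epsilon}\right|\le\tau+o(1).
\end{equation}

\subsection{End of the path}

It remains to compare $p(u_1)$ with $\E_Q\varphi$. We use a block version of the proportional coupling of Pillai and Smith~\cite{PS}. Couple each row to a stationary row with the same norm and a uniform direction. In both rows, select the same sets and give the selected coordinates the same new direction.

Let $d$ be the difference of the two vectors of squared coordinates, so that $\sum_id_i=0$. A jump on the set $J$ replaces $d_i$, for $i\in J$, by $\vartheta_i^2\sum_{j\in J}d_j$, where $\vartheta$ is uniform on the unit sphere of $\mathbb R^B$. We have
\[
\E\Big(\sum_{j\in J}d_j\Big)^2\le\delta|d|^2,\qquad\E\sum_i\vartheta_i^4=\frac3{B+2}.
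\]
Hence $\E|d|^2$ decays at a rate of at least $1-3/(B+2)\ge1/2$.

In each row the signs are uniform and independent of the absolute values, so at time $u_1$ we may take them equal in the two rows. The squared distance between the rows is then at most $\sqrt m\,|d|$. Its expectation is smaller than any power of $m$.

Both Gram matrices $G,G'$ obey Eq.~\eqref{gram}. By Pinsker's inequality, the two conditional Gaussian laws of the data are within $O(\sqrt n\,\|G-G'\|_F)$ in total variation. Rows with uniform directions give exactly the law $Q$. Therefore $p(u_1)=\E_Q\varphi+o(1)$, while $p(0)=\E_P\varphi$.

Since $(\Phi^{-1})'=1/\mathcal I$, letting $m\to\infty$ and then $\epsilon\to0$ in Eq.~\eqref{length} proves Theorem~\ref{main}(a). Maximizing the difference between power and level gives $\limsup\TV(P,Q)\le2\Phi(\tau_0/2)-1$. With Appendix~\ref{appK}, this completes part (b).

For part (c), note that $\TV(P,Q)$ is nondecreasing in $T$. If $\tau\to0$, add samples until $\tau$ tends to an arbitrarily small $\tau_0$, and use part (a). If $\tau\to\infty$, discard samples until $\tau$ tends to an arbitrarily large $\tau_0$. By Eq.~\eqref{tight}, the test $K>\tau_0/2$ then has arbitrarily small errors.

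\section{Likelihood of a single block}\label{appblock}

We prove Lemma~\ref{block} by a two-replica expansion in Gaussian chaos, as is standard for additive Gaussian models~\cite{KWB}. For fixed $W$, the density of $Z+WV$ is $\ell_W=\E_V\exp(\langle z,WV\rangle-\|WV\|_F^2/2)$. Its component of degree $2d$ is
\begin{equation}\label{chaos}
\ell_{W,d}=\frac1{d!}:\!\Big(\frac12\sum_{s,t}(w_s\cdot w_t)(z_s\cdot z_t)\Big)^{d}\!:\,,
\end{equation}
and its odd components vanish. Let $V'$ be an independent copy of $V$, and put $M=VV'^{\mathsf T}$ and $R=W^{\mathsf T}W'$. Then
\begin{equation}\label{replica}
\langle\ell_{W,d},\ell_{W',d}\rangle=\frac1{(2d)!}\,\E_M\Big(\sum_tw_t^{\mathsf T}Mw_t'\Big)^{2d}\ge0,\qquad
\sum_d\lambda^d\langle\ell_{W,d},\ell_{W',d}\rangle=\det(I-\lambda RR^{\mathsf T})^{-n/2}.
\end{equation}
The second identity holds when $\lambda\|R\|^2<1$. Below, $W$ and $W'$ are conditionally i.i.d.\ given $\F$. After averaging over $\F$, the pairs $(w_t,w_t')$ are independent across $t$.

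\subsection{High degrees}

Restrict $W$ and $W'$ to the event in Eq.~\eqref{good}, and take $\lambda=m^{\varepsilon/2}$. By Eqs.~\eqref{scales} and \eqref{ep}, each of
\[
\lambda b_2^2,\qquad\lambda nb_1b_2,\qquad\lambda nb_1^2,\qquad\lambda nTe_1
\]
tends to zero. By the first, the determinant expression in Eq.~\eqref{replica} is at most $\exp(\lambda n\|R\|_F^2)$. We now drop the restriction on $\|W\|$ and average over the signs of $W$.

The $i$th row of $R$ is $E_i\sigma_i$, where the $\sigma_i$ are independent vectors of fair signs and $E_i=W'^{\mathsf T}\mathrm{diag}_t(|w_{ti}|)$. Note that $\|E_i\|^2\le b_1b_2$. Linearizing the square with a Gaussian vector and using $\cosh x\le e^{x^2/2}$ gives
\[
\E_\sigma e^{\lambda n|E_i\sigma_i|^2}\le\det(I-2\lambda nE_iE_i^{\mathsf T})^{-1/2}\le e^{2\lambda n\|E_i\|_F^2}.
\]
The product over $i$ is $\exp(2\lambda n\sum_t|w_t|^2|w_t'|^2)$. On the retained event, each term in the exponent is at most $2\lambda nb_1^2\le1$. The expectation is therefore at most $\exp(4\lambda nTe_1)=O(1)$.

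It follows that the terms with $d>D$ in the restricted mixture have mean square $O(\lambda^{-D-1})$. The discarded event contributes only its probability to the $L^1$ norm of the density. Its contribution to any fixed degree is also negligible, because $\|\ell_{W,d}\|_2$ is bounded by a power of $m$.

Taking $D=0$ proves the first statement of Lemma~\ref{block}. The same argument applies to each $\mathcal L^{(t)}$. For a large enough fixed $D$, the terms with $d>D$ thus contribute $O(m^{-c})$ to $\E|\delta^{-1}\Lambda|$.

\subsection{Low degrees}

Let $\mu_t$ be the law of $w_t$ given $\F$, let $\nu_t$ be its rotational average, and put $\Delta_t=\mu_t-\nu_t$. For $I\subset\{1,\dots,T\}$, let $\mathcal L_I$ be the integral of $\ell_W$ against $\Delta_t$ for $t\in I$ and against $\nu_t$ for $t\notin I$. Expanding $\mu_t=\nu_t+\Delta_t$ gives
\[
\Lambda=\sum_I|I|\,\mathcal L_I .
\]
We write $\mathcal L_{I,d}$ and $\Lambda_d$ for the components of degree $2d$. Two cancellations occur.

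First, $\mathcal L_I=0$ when $|I|=1$. Indeed, $\ell_W$ is invariant under a common rotation of all rows, and all rows outside $I$ have rotation-invariant laws.

Second, $\Delta_t$ annihilates any function of $|w|$ times a polynomial of degree at most three. This follows from invariance under signed permutations and the equality of the two radial laws. So each row in $I$ uses degree at least four, and $\mathcal L_{I,d}=0$ unless $d\ge2|I|$. In particular, $\Lambda_d=0$ for $d<4$.

Define polynomials in $M$ by
\[
(f_p,\,g_p,\,h_p)=\frac1{(2p)!}\,\E_\F\int(w^{\mathsf T}Mw')^{2p}\,\big(d\nu\,d\nu,\ d\Delta\,d\nu,\ d\Delta\,d\Delta\big),
\]
and form the formal series $f=1+\sum_{p\ge1}f_p$, $g=\sum_{p\ge2}g_p$ and $h=\sum_{p\ge2}h_p$. By Eq.~\eqref{replica}, $\E\langle\mathcal L_{I,d},\mathcal L_{J,d}\rangle$ is the expectation over $M$ of the part of degree $2d$ of
\begin{equation}\label{prod}
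h(M)^{|I\cap J|}\,g(M)^{|I\setminus J|}\,g(M^{\mathsf T})^{|J\setminus I|}\,f(M)^{T-|I\cup J|}.
\end{equation}

For every fixed $r$, the $L^r$ norm of $w^{\mathsf T}Mw'$ over $M$ is $O(\sqrt n\,|w||w'|)$. So $\|f_p\|_r$ and $\|g_p\|_r$ are $O(n^pe_p)$. For $h_p$ we gain a factor of $B$:
\begin{equation}\label{gain}
\|h_p\|_r=O(n^pe_p/B).
\end{equation}

To prove this, write $\E_Mh_p^2$ using two independent rows. Wick's formula expresses $\E_M(w_1^{\mathsf T}Mw_1')^{2p}(w_2^{\mathsf T}Mw_2')^{2p}$ as a linear combination of the terms
\[
\big(|w_1||w_2||w_1'||w_2'|\big)^{2p}\,(\hat w_1\cdot\hat w_2)^j\,(\hat w_1'\cdot\hat w_2')^{j'},\qquad j,j'\text{ even}.
\]
The coefficients are $O(n^{2p})$, since each column index of $V$ must occur at least twice. The measures $\Delta$ remove all terms with $j<4$ or $j'<4$.

For independent unit vectors with laws invariant under signed permutations,
\[
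\E(\hat w_1\cdot\hat w_2)^4\le3\,\E\sum_i\hat w_{1i}^2\hat w_{2i}^2=\frac3B .
\]
This applies to the primed and the unprimed pair, conditionally on $\F$ and the four norms. Hence $\E_Mh_p^2=O(n^{2p}e_p^2/B^2)$. Hypercontractivity extends the bound to every $r$, which proves Eq.~\eqref{gain}.

Inserting Eqs.~\eqref{scales}, \eqref{B} and \eqref{ep}, we get
\[
T\|f_p\|_r\lesssim m^{-c}\quad(p\ge1),\qquad
T\|g_p\|_r\lesssim\delta B,\qquad T\|h_p\|_r\lesssim\delta\,(n\omega^2)^{p-2}\quad(p\ge2).
\]
Fix $d\le D$. There are $O(T^{i+j})$ pairs $(I,J)$ with $|I\cap J|=i$ and $|I\triangle J|=j$. In Eq.~\eqref{prod}, there are $O(T^l)$ ways to choose $l$ nonconstant factors from the power of $f$. By H\"older's inequality, these pairs contribute $\lesssim\delta^i(\delta B)^j$ to $\E\|\Lambda_d\|_2^2$.

Only sets with $|I|,|J|\ge2$ occur, which leaves three cases.
\begin{itemize}
\item If $i=0$, then $j\ge4$, and the contribution is $\lesssim\delta^4B^4$.
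\item If $i\ge1$ and $(i,j)\ne(2,0)$, the contribution is $\lesssim\delta^3B^2$.
\item If $(i,j)=(2,0)$ and $d\ge5$, each term contains a factor $f_p$, or a factor $h_p$ with $p\ge3$. The contribution is $\lesssim\delta^2m^{-c}$.
\end{itemize}
Since $\delta B^2=B^3/m=O(m^{-c})$, we conclude that
\begin{equation}\label{rem}
\E\|\Lambda_d\|_2^2=O(\delta^2m^{-c}),\qquad5\le d\le D .
\end{equation}

\subsection{The leading term}

For $d=4$, only sets $I=\{s,t\}$ contribute. In Eq.~\eqref{chaos}, the only monomial that survives both $\Delta_s$ and $\Delta_t$ is $(w_s\cdot w_t)^4$. Put $q_t=\E[q(w_t)\mid\F]$. Equation~\eqref{quartic} gives
\begin{equation}\label{lead}
\Lambda_4=\frac{n^2}{12}\,\frac{B+2}{B(B-1)}\sum_{s<t}q_sq_t\,H(z_s,z_t).
\end{equation}

Let $\mathsf n_t$ be the number of fresh coordinates of $w_t$. Apart from the factor $(1-\eta)^{-2}$,
\[
q_t=\frac{\omega}m\,\mathsf n_t+\sum_{i\text{ mixed}}w_{ti}^4-\frac3{B+2}\,\E[|w_t|^4\mid\F].
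\]
One coordinate is fresh with probability $e^{-u}$. Two given coordinates are both fresh with probability $\exp[-2u+u(B-1)/(m-1)]$. So $\mathsf n_t$ has mean $Be^{-u}$ and variance at most $B+B^3/m=O(B)$.

By Eq.~\eqref{mixmom}, the second term has mean square $\lesssim\delta(\omega/B)^3=\delta^2\omega^2\kappa/B^4$. By Eq.~\eqref{ep}, the third has mean square $\lesssim\delta^2\omega^2/B^2$. Altogether,
\[
\|q_t-\delta\omega e^{-u}\|_2=O(\delta\omega\,m^{-c}).
\]

The $q_t$ are independent of each other and of $Z$, and the terms $H(z_s,z_t)$ are orthogonal. Equation~\eqref{lead} therefore becomes
\[
\Lambda_4=\frac{n^2\delta^2\omega^2e^{-2u}}{12B}\,\sqrt{12}\,T\,K_0+O_{L^2}(\delta m^{-c})
=2\delta\tau e^{-2u}K_0+O_{L^2}(\delta m^{-c}).
\]
With Eq.~\eqref{rem} and the bound on high degrees, this proves Lemma~\ref{block}.

\section{Likelihood ratio and universality}

We prove Corollary~\ref{univ}. For every $x>0$,
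\[
\E_Q\min(L,x)=\inf_\varphi\big(1-\E_P\varphi+x\,\E_Q\varphi\big).
\]
By Theorem~\ref{main}(a) and (b), the right side converges to its value for testing $\mathcal N(0,1)$ against $\mathcal N(\tau_0,1)$. These values determine the limiting law. So under $Q$, $L$ converges in law to $\exp(\tau_0\mathcal N-\tau_0^2/2)$, with $\mathcal N$ standard normal.

This limit has mean one, while $\E_QL\le1$. Hence $L$ is uniformly integrable, the singular part of $P$ has vanishing mass, and $\E_Q\sqrt L\to e^{-\tau_0^2/8}$.

Let $\ell=\exp(\tau_0K^{(b)}-\tau_0^2/2)$, where $K^{(b)}$ is $K$ clipped to $[-b,b]$. Then
\[
\E_Q\frac{(\sqrt L-\sqrt\ell)^2}{\sqrt\ell}\le\E_P\ell^{-1/2}-2\,\E_Q\sqrt L+\E_Q\ell^{1/2}.
\]
Let $m\to\infty$ and then $b\to\infty$. By Theorem~\ref{main}(b), each of the three expectations on the right tends to $e^{-\tau_0^2/8}$, so the right side tends to zero. As $K$ is tight under $Q$, Eq.~\eqref{lan} follows.

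The statistic $K$ does not depend on the mixing law. For two laws as in the corollary, $L-L'\to0$ in $Q$-probability, and hence in $L^1(Q)$ by uniform integrability. Thus $\TV(P,P')\to0$.

\section{Very sparse Dirichlet mixing}

We prove Proposition~\ref{vs}. Take the rows of the mixing matrix to be vectors $\gamma_t$ of i.i.d.\ $\mathrm{Gamma}(\beta)$ variables with fair signs. Let $G$ be their cosine matrix, and let $P_0$ be the law of $\mathbf C$ for pure noise.

Call an entry \emph{visible} if its absolute value exceeds $m^{-10}$. The Gamma density shows that an entry is visible with probability $O(\beta\log m)$, and has absolute value at least one with probability at least $c\beta$.

\emph{Comparison with noise.} Suppose $T\theta\log m/\sqrt m\to0$. The probability that some column has two visible entries is $O(mT^2\beta^2\log^2m)=o(1)$. Since $\|\gamma_t\|_1\sim\mathrm{Gamma}(\theta)$ with $\theta\ge1$, all rows have $\|\gamma_t\|_1\ge1/m$ with probability at least $1-T/m$. On these two events, $|G_{st}|\le2m^{-8}$ for all $s\ne t$. Pinsker's inequality gives
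\begin{equation}\label{noise}
\TV(P,P_0)\to0 .
\end{equation}

Li and Woodruff~\cite{LW} proved the following for $m\ge\max(T,n)$. The product of independent $T\times m$ and $m\times n$ standard Gaussian matrices, divided by $\sqrt m$, is within $O(\sqrt{Tn/m})$ of a standard Gaussian matrix in total variation. If $T\log m/T_0\to0$, this gives $\TV(Q,P_0)\to0$. Together with Eq.~\eqref{noise}, it proves the first claim.

For the second claim, write $T=\zeta T_0\log m$ with $\zeta\to\infty$. By discarding samples, we may assume $\zeta\le\log m$. We distinguish two cases.

\emph{Missing variance.} Suppose $m/N\le\sqrt m/(\theta\sqrt\zeta\log m)$, and keep $T'=\lceil\zeta^{1/4}m/N\rceil$ samples. Equation~\eqref{noise} applies to them. Under $P_0$ the $\xi_{st}$ are pairwise independent with $\E\xi_{st}^2=1$, so $M_2=O(1/T')$ in probability. The same is then true under $P$.

Under $Q$, Eq.~\eqref{tight} gives $M_2=n/m+O(1/T')$. It applies because $N\ge m^\varepsilon$ implies $T'\le m^{1-c}$. Since $T'n/m\to\infty$, the statistic $M_2$ separates the two models.

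\emph{Largest correlation.} Otherwise $T\ge\sqrt{\zeta m}/\theta$, and we keep $T'=\lfloor\sqrt{\zeta m}/\theta\rfloor$ samples. Each column independently has two entries of absolute value at least one with probability at least $c\zeta/m$. So some pair of rows $s,t$ shares such a column with probability tending to one.

The probability that any pair shares two visible columns is $O(\zeta\theta^2\log^4m/m)=o(1)$. Also, with probability tending to one, all rows satisfy $\|\gamma_t\|_\infty=O(\log m)$ and $\|\gamma_t\|_1=O(\theta\log m)$. It follows that $|\gamma_s\cdot\gamma_t|\ge1/2$, and
\[
|G_{st}|\ge\frac c{\theta\log^2m}\gg\frac{\log m}{\sqrt n}.
\]
In both models, Bernstein's inequality gives $\max_{s\ne t}|C_{st}-G_{st}|=O(\sqrt{\log m/n})$ with probability tending to one. Under $Q$, we also have $\max_{s\ne t}|G_{st}|=O(\sqrt{\log m/m})$ with probability tending to one. The test $\max_{s\ne t}|C_{st}|>\log m/\sqrt n$ therefore separates the models, which completes the proof.

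\end{document}
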